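\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsfonts,amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathcal R}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{A central limit theorem for primes in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count primes in a short interval to the right of $x$, with the weight $(n-x)^{-1/2}$, and let the position and the two scales which define the interval vary. Assuming only the Riemann Hypothesis, we prove that every limit law of the normalized error is a mixture of centred Gaussians. This holds for intervals of length $x^\theta$ throughout the range $0<\theta<1$ of the conjecture of Montgomery and Soundararajan. For $\theta<\frac14$ we show that the variance is bounded below with positive probability. We use no hypothesis on prime tuples, nor on the spacing or the linear independence of zeros.
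\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Gaussian law for primes in short intervals predicted in~\cite{MS04}. Write $\Delta(x,h):=\psi(x+h)-\psi(x)-h$, and let $\mu_n$ denote the $n$-th moment of a standard normal variable.

\begin{conjecture}[Montgomery, Soundararajan]\label{conj}
Let $\eps>0$ and $n\geq1$ be fixed. If $(\log X)^{1+\eps}\leq h\leq X^{1-\eps}$, then
$$\frac1X\int_1^X\Delta(x,h)^n\,\d x=(\mu_n+o(1))\big(h\log(X/h)\big)^{\frac n2}.$$
In particular, $\Delta(x,h)/(h\log(X/h))^{1/2}$ is asymptotically a standard normal variable.
\end{conjecture}

A Gaussian law has been obtained at the two extremes of this range, each time under a hypothesis which goes far beyond the Riemann Hypothesis (RH). Montgomery and Soundararajan~\cite{MS04} treat $h=X^{o(1)}$, assuming a strong form of the Hardy--Littlewood conjecture for tuples of every size. Leung~\cite{L24} treats $h=\delta x$, with $\delta$ small and fixed or decreasing slowly, assuming RH and forms of the linear independence of the zeros. On RH alone, de la Bret\`eche and Fiorilli~\cite{BF21} proved Gaussian lower bounds for weighted even moments. For the $2m$-th moment with $m\geq2$, they need $\delta\geq(\log X)^{-1/(m-1)+o(1)}$. Their work was extended to number fields in~\cite{BK23}.

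For $h=x^\theta$ with $0<\theta<1$, we are not aware of any limit theorem, with or without weights. Here the method of moments meets two obstacles. The case $n=2$ is already equivalent, on RH, to a strong pair correlation conjecture~\cite{GM87}. Moreover, the Hardy--Littlewood conjecture with a square-root error term yields only finitely many moments.

We prove a limit theorem of Gaussian type in this range, for a weighted count and on RH alone. The idea is to use martingales in place of moments. With the weight $(n-x)^{-1/2}$, all dyadic ranges of $n-x$ have the same expected variance. A small displacement of $x$ randomizes the contribution of the nearby primes, and hardly changes that of the distant ones. These contributions are therefore martingale differences. Averaging over the scales makes the limiting process stationary and self-similar, and these three properties force it to be conditionally Gaussian. The only estimate needed for this is Selberg's upper bound for the variance. A separate arithmetic argument shows that the limit is not identically zero.

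To state the result, let $\mathcal U$ be the set of Lipschitz probability densities on $\mathbb R^2$ with compact support in $\{(u,t):0<t<u\}$. Fix $\Phi\in\mathcal U$, as well as functions $L_1,L_2$ of $X$ such that
\begin{equation}\label{L}
L_1\to\infty,\qquad L_2/L_1\to\infty,\qquad L_2=o(\log X).
\end{equation}
We choose a triple $(x,h,K)$ at random according to the law $\PP_X$ with expectation
$$\E_XF:=\frac1{\log(L_2/L_1)}\int_{L_1}^{L_2}\iint F(X^u,X^t,\e^L)\,\Phi(u,t)\,\d u\,\d t\,\frac{\d L}L.$$
Thus $h=x^\theta$ with $\theta=t/u$, and $K=x^{o(1)}$. By the choice of $\Phi$ we may confine $\theta$ to an arbitrarily small interval. For $s\geq0$ we define
$$S(s)=S(s;x,h,K):=\frac1{(\log K\,\log(x/h))^{\frac12}}\Big(\sum_{h<n-x\leq K^sh}\frac{\Lambda(n)}{(n-x)^{\frac12}}-\int_h^{K^sh}\frac{\d w}{w^{\frac12}}\Big).$$
The heuristic behind Conjecture~\ref{conj} predicts that $S$ behaves like a standard Brownian motion. Finally, we set
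$$v(\Phi):=\iint\frac{\max(\frac u4-t,0)}{u-t}\,\Phi(u,t)\,\d u\,\d t.$$
This is the mean of $\max(\frac14-\theta,0)/(1-\theta)$, so it is positive as soon as $\Phi$ gives mass to $\theta<\frac14$.

\begin{theorem}\label{main}
Assume RH, let $\Phi\in\mathcal U$, and let $L_1,L_2$ satisfy~\eqref{L}. Every sequence of values of $X$ tending to infinity has a subsequence along which
$$(S(s))_{s\geq0}\longrightarrow(\sigma\mathcal B(s))_{s\geq0}$$
in the sense of finite-dimensional distributions. Here $\mathcal B$ is a standard Brownian motion, and $\sigma\geq0$ is a random variable independent of $\mathcal B$. There are constants $C,c>0$, depending only on $\Phi$, such that
\begin{equation}\label{sigma}
v(\Phi)\leq\E\sigma^2\leq C,\qquad\text{and}\qquad\PP(\sigma>c)\geq c\quad\text{if }v(\Phi)>0.
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Theorem~\ref{main} falls short of Conjecture~\ref{conj}. The weight and the averages over $h$ and $K$ are essential to the proof. One expects that $\sigma=1$, but we do not show that $\sigma$ is constant, nor that it is almost surely positive. When $\Phi$ is supported in $\theta\geq\frac14$, we do not exclude that $\sigma=0$.

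\item RH is used only through the bound~\eqref{selberg}. A proof of RH has recently been announced (see for instance the account in~\cite{P26}). We have not examined it and keep RH as a hypothesis. Granting it, all our results are unconditional.

\item Gaussian behaviour of sums over many separated scales is classical in analysis, see Salem and Zygmund~\cite{SZ47} and Makarov~\cite{M89}. That averaging over scales creates a scale-invariant limit is familiar from fractal geometry, see Hochman~\cite{H10}. Lemma~\ref{prob} is a direct consequence of the central limit theorem for stationary martingale differences, due to Billingsley~\cite{B61} and Ibragimov, in its non-ergodic form. Related statements are in~\cite{E75,Z02}.

\item For~\eqref{sigma} we correlate the primes with a truncated Ramanujan expansion of $\Lambda$, as in the work of Goldston~\cite{G95} and of Goldston and Y\i ld\i r\i m~\cite{GY07}. A lower bound for the variance does not suffice, since it might come from rare large values. We rule this out with Lemma~\ref{fractions}, an estimate of the type introduced by Montgomery and Vaughan~\cite{MV86}.
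\end{enumerate}
\end{remark}

Dividing by the empirical standard deviation removes both $\sigma$ and the subsequence, and leaves an explicit limit law. Put $S_j:=S(j)-S(j-1)$, which counts the primes with $K^{j-1}h<n-x\leq K^jh$.

\begin{cor}\label{cor1}
Assume RH and $v(\Phi)>0$. Fix $r\geq2$ and $\eps>0$, and let $\mathbf S:=(S_1,\dots,S_r)$. Then $\liminf_{X\to\infty}\PP_X(|\mathbf S|>\eps)>0$, and conditionally on $|\mathbf S|>\eps$ the vector $\mathbf S/|\mathbf S|$ becomes equidistributed on the unit sphere as $X\to\infty$. Consequently, for every real $z$,
\begin{equation}\label{normal}
\lim_{r\to\infty}\lim_{X\to\infty}\PP_X\Big(S_1\leq z\Big(\frac1r\sum_{j\leq r}S_j^2\Big)^{\frac12}\ \Big|\ |\mathbf S|>\eps\Big)=\frac1{\sqrt{2\pi}}\int_{-\infty}^z\e^{-\frac{w^2}2}\,\d w.
\end{equation}
Moreover, $\liminf_{X\to\infty}\E_XS_1^{2m}\geq\mu_{2m}\,v(\Phi)^m$ for every $m\geq1$.
\end{cor}

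We close with a by-product for the unweighted count. Under GRH, Goldston and Y\i ld\i r\i m~\cite{GY07} showed that $\Delta(x,h)=\Omega_\pm((h\log x)^{1/2})$ for $h=x^\theta$ with $\theta<\frac17$. We find that such deviations occur with positive frequency.

\begin{cor}\label{cor2}
Assume RH and $v(\Phi)>0$. There is $c>0$ such that, for all large $X$ and for each choice of sign,
$$\PP_X\big(\pm\Delta(x,h)>c\,(h\log(x/h))^{\frac12}\big)\geq c.$$
\end{cor}

\section{Proof of Theorem~\ref{main}}

We assume RH throughout. It implies that, for each fixed $\beta>1$ and as $\delta\to0$,
\begin{equation}\label{selberg}
\int_1^{\delta^{-\beta}}\Delta(x,\delta x)^2\,\frac{\d x}{x^2}\ll_\beta\delta(\log\delta^{-1})^2.
\end{equation}
This is due to Selberg~\cite{S43} for $\beta\leq4$. For general $\beta$ see~\cite{GG90} and~\cite[\S1.1]{CCCM22}.

For a bounded measurable function $\eta$ with compact support, we put
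$$W(\eta)=W(\eta;x,h):=\frac1{(h\log(x/h))^{\frac12}}\Big(\sum_{n\geq1}\Lambda(n)\,\eta\Big(\frac{n-x}h\Big)-h\int_{\mathbb R}\eta\Big).$$
We write $\tau_s\eta(w):=\eta(w-s)$ and $\eta_{A,B}(w):=w^{-1/2}\one_{(A,B]}(w)$. With $L=\log K$, we then have
$$S(s')-S(s)=L^{-\frac12}W(\eta_{K^s,K^{s'}})\qquad(0\leq s<s').$$

Fix a compact neighbourhood $\R$ of the support of $\Phi$ in $\{0<t<u\}$, and fix $\gamma>0$ such that $\min(t,u-t)\geq2\gamma$ and $u\leq\gamma^{-1}-1$ on $\R$. For a function $F$ of $(x,h)=(X^u,X^t)$, let $\|F\|:=(\E_XF^2)^{1/2}$, and let $\|F\|_\R$ be its norm in $L^2(\R,\d u\,\d t)$. Thus $\|F\|\ll\|F\|_\R$. In the next three lemmas, $Y\geq2$ is any function of $X$ with $Y=X^{o(1)}$, and $X$ is large in terms of this function. Implied constants may depend on $\Phi$, but not on $Y$.

We first record what~\eqref{selberg} gives for our weights.

\begin{lemma}\label{basic}
For $0\leq a\leq3Y$ and $1\leq b\leq3Y$ we have
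\begin{equation}\label{interval}
\|W(\one_{(a,a+b]})\|_\R\ll b^{\frac12}.
\end{equation}
If $1\leq A<B\leq Y$ and $\eta=\eta_{A,B}$, then
\begin{align}
\|W(\tau_s\eta)\|_\R&\ll(B/A)^{\frac12}\qquad(0\leq s\leq2Y),\label{crude}\\
\|W(\tau_s\eta)-W(\eta)\|_\R&\ll(s/A)^{\frac12}\qquad(1\leq s\leq2Y),\label{slow}\\
\Big\|\frac1B\int_B^{2B}W(\tau_s\eta)\,\d s\Big\|_\R&\ll1.\label{fast}
\end{align}
\end{lemma}

\begin{proof}
Put $x':=x+ah$ and $\delta:=bh/x'$. On $\R$ we have $x\leq x'\leq2x$, and therefore
$$\d u\,\d t=\frac{\d x\,\d h}{xh(\log X)^2}\leq\frac{2\,\d x'\,\d\delta}{x'\delta(\log X)^2},\qquad W(\one_{(a,a+b]})^2\ll\frac{b\,\Delta(x',\delta x')^2}{\delta x'\log X}.$$
Moreover $X^{-1/\gamma}\leq\delta\leq X^{-\gamma}$ and $x'\leq\delta^{-1/\gamma^2}$. By~\eqref{selberg},
$$\|W(\one_{(a,a+b]})\|_\R^2\ll\frac b{(\log X)^3}\int_{X^{-1/\gamma}}^{X^{-\gamma}}(\log\delta^{-1})^2\,\frac{\d\delta}\delta\ll b.$$

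Next, we have $\eta=\int\one_{(A,w]}\,\d\nu(w)$, where $\nu$ is the sum of the measure $\frac12w^{-3/2}\,\d w$ on $(A,B)$ and of a mass $B^{-1/2}$ at $B$. The total mass of $\nu$ is $A^{-1/2}$. Hence~\eqref{crude} and~\eqref{slow} follow from~\eqref{interval}, Minkowski's inequality and the identities
$$\tau_s\one_{(A,w]}=\one_{(s,s+w]}-\one_{(s,s+A]},\qquad\tau_s\one_{(A,w]}-\one_{(A,w]}=\one_{(w,w+s]}-\one_{(A,A+s]}.$$
Finally,
$$\frac1B\int_B^{2B}\tau_s\eta\,\d s=\frac1B\int_A^Bw^{-\frac12}\,\one_{(w+B,w+2B]}\,\d w,$$
so the left side of~\eqref{fast} is $\ll B^{-1}\cdot B^{1/2}\cdot B^{1/2}$.
\end{proof}

We now observe that $\PP_X$ is almost invariant under translation. Let $0\leq s\leq2Y$, so that $sh/x\leq X^{-\gamma}$ on $\R$. Since $\Phi$ is Lipschitz, the change of variables $x\mapsto x-sh$ gives
$$\E_XF(x+sh,h)=\E_XF(x,h)+O\Big(X^{-\gamma}\iint_\R|F|\,\d u\,\d t\Big).$$
Also $W(\eta;x+sh,h)=(1+O(X^{-\gamma}))W(\tau_s\eta;x,h)$ on $\R$. We refer to these two facts as \emph{translation invariance}. They yield the martingale property, in the following form.

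\begin{lemma}\label{martingale}
Let $1\leq A<B\leq Y$ and $\eta:=\eta_{A,B}$. For $1\leq i\leq r$, let $\eta_i:=\eta_{A_i,B_i}$ with $B\leq A_i<B_i\leq Y$. Let $f:\mathbb R^r\to\mathbb R$ be $\lambda$-Lipschitz, with $\lambda\leq1$ and $|f(0)|\leq1$, and put $F:=f(W(\eta_1),\dots,W(\eta_r))$. Then
$$\E_X\big(W(\eta)F\big)\ll_r1+\|F\|+\lambda\|W(\eta)\|.$$
\end{lemma}

\begin{proof}
Let $B\leq s\leq2B$ and $F_s:=f(W(\tau_s\eta_1),\dots,W(\tau_s\eta_r))$. By~\eqref{crude}, all the functions involved have norm $X^{o(1)}$ in $L^2(\R)$. Translation invariance therefore gives, uniformly in $s$,
$$\E_X\big(W(\eta)F\big)=\E_X\big(W(\tau_s\eta)F_s\big)+o(1),\qquad\|W(\tau_s\eta)\|^2=\|W(\eta)\|^2+o(1).$$
Since $s\leq2A_i$, the bound~\eqref{slow} shows that $\|F_s-F\|\ll_r\lambda$. By the Cauchy--Schwarz inequality,
$$\E_X\big(W(\eta)F\big)=\E_X\big(W(\tau_s\eta)F\big)+O_r\big(1+\lambda\|W(\eta)\|\big).$$
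It remains to average over $s\in[B,2B]$ and to apply~\eqref{fast}.
\end{proof}

\begin{lemma}\label{variance}
For $1\leq A<B\leq Y$ we have $\|W(\eta_{A,B})\|^2\ll1+\log(B/A)$.
\end{lemma}

\begin{proof}
Let $m_k$ be the supremum of $\|W(\eta_{A,B})\|$ over the pairs with $\log(B/A)\leq2^k$. By~\eqref{crude}, each $m_k$ is finite and $m_0\ll1$. Write $\eta_{A,B}=\eta_{A,M}+\eta_{M,B}$ with $M:=(AB)^{1/2}$, expand the square, and bound the cross term by Lemma~\ref{martingale} with $f(z)=z$. We obtain
$$m_{k+1}^2\leq2m_k^2+O(1+m_k).$$
Hence $m_{k+1}\leq\sqrt2\,m_k+O(1)$, and $2^{-k/2}m_k$ is bounded.
\end{proof}

The next lemma will identify the limit.

\begin{lemma}\label{prob}
Let $(\xi_j)_{j\geq1}$ be a stationary sequence of square-integrable random variables with $\E(\xi_1\mid\xi_2,\xi_3,\dots)=0$. Suppose that for every $n\geq1$ it has the same law as
$$\Big(n^{-\frac12}\sum_{(j-1)n<i\leq jn}\xi_i\Big)_{j\geq1}.$$
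Then it has the law of $(\sigma N_j)_{j\geq1}$, where the $N_j$ are independent standard normal variables and $\sigma\geq0$ is independent of them.
\end{lemma}

\begin{proof}
We use the following case of~\cite[Theorem 3.2]{HH80}. For each $n$, let $(Z_{n,i})_{i\leq k_n}$ be square-integrable martingale differences with respect to a filtration which does not depend on $n$. If $\E\max_iZ_{n,i}^2\to0$, and $\sum_iZ_{n,i}^2$ tends in probability to a finite random variable $V$, then $\E\exp(\mathrm i\sum_iZ_{n,i})\to\E\exp(-V/2)$.

Extend $(\xi_j)$ to a stationary sequence indexed by $\mathbb Z$, and put $\zeta_i:=\xi_{-i}$. The $\zeta_i$ are martingale differences for their natural filtration. By Birkhoff's theorem, $n^{-1}\sum_{1\leq i\leq n}\zeta_i^2$ converges almost surely to an integrable random variable, which we call $\sigma^2$.

Fix $a_1,\dots,a_r\in\mathbb R$. By the hypothesis and by stationarity, for every $n$ the sum $\sum_ja_j\xi_j$ has the law of $\sum_{1\leq i\leq rn}Z_{n,i}$, where
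$$Z_{n,i}:=n^{-\frac12}\,a_{r+1-\lceil i/n\rceil}\,\zeta_i.$$
We have $\sum_iZ_{n,i}^2\to\sigma^2\sum_ja_j^2$ almost surely. For any $M>0$ we also have
$$n^{-1}\,\E\max_{1\leq i\leq rn}\zeta_i^2\leq M/n+r\,\E\big(\xi_1^2\one_{\xi_1^2>M}\big),$$
so that $\E\max_iZ_{n,i}^2\to0$. Therefore $\E\exp(\mathrm i\sum_ja_j\xi_j)=\E\exp(-\frac12\sigma^2\sum_ja_j^2)$, as required.
\end{proof}

We turn to the lower bound for $\sigma$, which rests on a count of fractions.

\begin{lemma}\label{fractions}
Let $1\leq h\leq y$. Let $\mathcal A$ be a set of reduced fractions $\alpha=a/d$ with $d$ squarefree, $h<d\leq y$ and $|\alpha|\leq1/h$, and put $\omega(\alpha):=h/d$. For every $\eps>0$,
$$\sideset{}{'}\sum_{\alpha_1+\alpha_2+\alpha_3+\alpha_4=0}\omega(\alpha_1)\omega(\alpha_2)\omega(\alpha_3)\omega(\alpha_4)\ll_\eps y^\eps h^{\frac53},$$
where the sum is over the quadruples in $\mathcal A^4$ in which no two terms add up to zero.
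\end{lemma}

\begin{proof}
Write $\alpha_i=a_i/d_i$. Since $d_1$ is squarefree and divides $d_2d_3d_4$, we have $(d_1,d_j)\geq h^{1/3}$ for some $j\neq1$. By symmetry we may take $j=2$.

Consider two fractions with denominators $ge$ and $ge'$, where $(e,e')=1$. Their sum is $m/(gee')$ with $(m,ee')=1$. Its reduced denominator is thus $ee'g_1$, where $g_1:=g/(g,m)$.

First fix a non-zero value of $\alpha_1+\alpha_2$, with denominator $q$. Write $d_1=ge$ and $d_2=ge'$ as above. Given $d_1$ and $d_2$, two possible values of $\alpha_1$ differ by an element of $d_1^{-1}\mathbb Z\cap d_2^{-1}\mathbb Z=g^{-1}\mathbb Z$, so there are at most $1+2g/h$ of them. The sum of $\omega(\alpha_1)\omega(\alpha_2)$ is therefore at most
$$\sum_{ee'g_1=q}\ \sum_{\substack{h^{1/3}\leq g\leq y\\ g_1\mid g}}\frac{h^2}{g^2ee'}\Big(1+\frac{2g}h\Big)\ll\sum_{ee'g_1=q}\frac{h^{\frac53}}{ee'}\sum_{\substack{g\leq y\\ g_1\mid g}}\frac1g\ll_\eps\frac{y^\eps h^{\frac53}}q.$$

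It remains to prove that $\sum\omega(\alpha_3)\omega(\alpha_4)/q\ll_\eps y^\eps$, where $q$ is the denominator of $\alpha_3+\alpha_4\neq0$. Write now $d_3=ge$ and $d_4=ge'$, and restrict $g$ to one of $O(\log2y)$ ranges $[U,2U)$. Fix $e$, $e'$ and $g_1$. Since $1\leq|a_i|\leq d_i/h$, there are $O(U^2ee'/h^2)$ choices for $(a_3,a_4)$. For each of them, $g/g_1$ divides the non-zero integer $a_3e'+a_4e$, which leaves $O_\eps(y^\eps)$ choices for $g$. As $\omega(\alpha_3)\omega(\alpha_4)\leq h^2/(U^2ee')$, this range contributes
$$\ll_\eps y^\eps\sum_{e,e',g_1\leq y}\frac1{ee'g_1}\ll_\eps y^{2\eps}.$$
The lemma follows, since $\eps$ is arbitrary.
\end{proof}

We can now construct a function which correlates with the primes and has a bounded fourth moment. We write $\mathbf e(z):=\e^{2\pi\mathrm iz}$ and $\widehat\eta(\xi):=\int\eta(w)\mathbf e(-\xi w)\,\d w$.

\begin{lemma}\label{test}
Let either $\eta=L^{-1/2}\eta_{1,K}$ and $b=1$, or $\eta=\one_{(0,1]}$ and $b=\int_{-1}^1|\widehat\eta|^2$. There is a real function $\Gamma$ of $(x,h,K)$ such that
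$$\E_X\big(W(\eta)\Gamma\big)=b\,v(\Phi)+o(1),\qquad\E_X\Gamma^2=b\,v(\Phi)+o(1),\qquad\E_X\Gamma^4\ll1.$$
\end{lemma}

\begin{proof}
In both cases $0\leq\eta\leq\one_{(0,K]}$, so that $|\widehat\eta|\leq K$ and $\widehat\eta\,'\ll K^2$. We also have $\int_{-1}^1|\widehat\eta|^2=b+o(1)$. In the first case this follows from Plancherel's identity, since $\int\eta^2=1$ and $\widehat\eta(\xi)\ll L^{-1/2}|\xi|^{-1}$.

Fix $h$ and $K$, and let $y$ be a power of $2$ such that $(y,2y]$ meets the range of $x$. Thus $\log y\asymp\log X$, $h\geq X^{\gamma}$ and $K=X^{o(1)}$. All the estimates below are uniform in $h$, $K$ and $y$. Put
$$R:=y^{\frac14},\qquad D:=hK^3(\log y)^2\max_{d\leq y}\tau(d)=hy^{o(1)},$$
where $\tau(d)$ is the number of divisors of $d$. Let $\mathcal A$ be the set of reduced fractions $\alpha=a/d$ with $d$ squarefree, $D<d\leq R$ and $|\alpha|\leq1/h$. Define
$$c(\alpha):=\frac{\mu(d)}{\phi(d)}\,h\,\overline{\widehat\eta(h\alpha)},\qquad G(x):=\sum_{\alpha\in\mathcal A}c(\alpha)\mathbf e(\alpha x),$$
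and $\Gamma:=G(x)/(h\log(x/h))^{1/2}$ for $y<x\leq2y$. The function $G$ is real.

The total variation of $|\widehat\eta|^2\one_{[-1,1]}$ is $O(K^3)$. For $D<d\leq R$, M\"obius inversion therefore gives
\begin{equation}\label{numerators}
\sum_{\substack{|a|\leq d/h\\(a,d)=1}}\Big|\widehat\eta\Big(\frac{ha}d\Big)\Big|^2=\frac{\phi(d)}h\int_{-1}^1|\widehat\eta|^2+O(\tau(d)K^3)=(b+o(1))\frac{\phi(d)}h.
\end{equation}
Since $\sum_{d\leq z}\mu(d)^2/\phi(d)=\log z+O(1)$, we deduce that
\begin{equation}\label{Sigma}
\Sigma:=\sum_{\alpha\in\mathcal A}|c(\alpha)|^2=bh\max\big(\log(R/h),0\big)+o(h\log y).
\end{equation}
Write $P(x):=(h\log(x/h))^{1/2}W(\eta;x,h)$. We claim that, uniformly for $y\leq z\leq2y$,
\begin{gather}
\int_y^zG(x)^2\,\d x=(z-y)\Sigma+o(yh\log y),\label{G2}\\
\int_y^zP(x)G(x)\,\d x=(z-y)\Sigma+o(yh\log y),\label{PG}\\
\int_y^{2y}G(x)^4\,\d x\ll y(h\log y)^2.\label{G4}
\end{gather}
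These are trivial if $\mathcal A$ is empty, so we may assume that $h\leq R$.

We have $\sum_\alpha|c(\alpha)|\ll KR$, and distinct elements of $\mathcal A$ differ by at least $R^{-2}$. The off-diagonal terms in~\eqref{G2} thus contribute $O(K^2R^4)=O(K^2y)$, which proves~\eqref{G2}.

For~\eqref{PG}, we interchange summation and integration, and estimate trivially the terms with $n$ within $Kh$ of $y$ or $z$. Since $|\alpha|\geq1/R$, this gives
$$\int_y^zP(x)\mathbf e(\alpha x)\,\d x=h\,\widehat\eta(h\alpha)\sum_{y<n\leq z}\Lambda(n)\mathbf e(\alpha n)+O(K^2hR\log y).$$
The error terms contribute $O(K^3hR^2\log y)=o(yh)$ to~\eqref{PG}. Let $E(k)$ be the sum of $\max_{w\leq2y}|\psi(w,\chi)|$ over the primitive characters $\chi$ modulo $k$. The Gauss sum of a character of conductor $k$ has modulus at most $k^{1/2}$. Expanding into characters modulo $d$, we find that
$$\sum_{y<n\leq z}\Lambda(n)\mathbf e\Big(\frac{an}d\Big)=\frac{\mu(d)}{\phi(d)}\big(\psi(z)-\psi(y)\big)+O\Big(\frac1{\phi(d)}\sum_{\substack{k\mid d\\k>1}}k^{\frac12}E(k)+d^{\frac12}(\log y)^2\Big).$$
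By the prime number theorem, the first term contributes $(z-y+o(y))\Sigma$ to~\eqref{PG}. By~\eqref{numerators}, the remainder contributes
\begin{equation}\label{characters}
\ll h\log y\sum_{1<k\leq R}\frac{k^{\frac12}}{\phi(k)}E(k)+hR^{\frac32}(\log y)^2.
\end{equation}
Vaughan's mean value theorem~\cite[Chapter 28]{D00} states that, for $1\leq Q\leq y$,
$$\sum_{k\leq Q}\frac k{\phi(k)}E(k)\ll\big(y+y^{\frac56}Q+y^{\frac12}Q^2\big)(\log y)^4.$$
After a dyadic decomposition, it shows that the terms with $(\log y)^{10}<k\leq R$ contribute $O(y/\log y)$ to the sum in~\eqref{characters}. The Siegel--Walfisz theorem gives the same bound for the other terms. This proves~\eqref{PG}.

For~\eqref{G4}, we majorize $\one_{(y,2y]}$ by a constant times $(\sin(\pi x/4y)/(\pi x/4y))^2$, whose Fourier transform is supported in $[-1/4y,1/4y]$. A non-zero sum of four elements of $\mathcal A$ has absolute value at least $R^{-4}=1/y$. Hence
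$$\int_y^{2y}G(x)^4\,\d x\ll y\sum_{\alpha_1+\dots+\alpha_4=0}|c(\alpha_1)\cdots c(\alpha_4)|.$$
The quadruples in which two terms add up to zero contribute at most $3\Sigma^2$ to this sum. Since $|c(\alpha)|\leq y^{o(1)}h/d$, Lemma~\ref{fractions} shows that the others contribute at most $y^{o(1)}h^{5/3}\ll h^2$. This proves~\eqref{G4}.

To conclude, note that on $(y,2y]$ the function
$$x\longmapsto\frac{\Phi(\log x/\log X,t)}{xh\log(x/h)}$$
has supremum and total variation $O(1/(yh\log X))$. We insert it into~\eqref{G2} and~\eqref{PG} by partial integration, apply~\eqref{Sigma}, and sum over the $O(\log X)$ values of $y$, recalling that $\d u=\d x/(x\log X)$. Integrating over $t$ and $L$ then gives the first two assertions. The third follows from~\eqref{G4} by the same summation.
\end{proof}

\begin{lemma}\label{nondeg}
Let $\eta$ and $b$ be as in Lemma~\ref{test}. Suppose that $W(\eta)$ converges in law to $Z$ along a sequence $X\to\infty$. Then
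$$b\,v(\Phi)\leq\E Z^2\ll1,\qquad\E|Z|\gg v(\Phi)^2.$$
\end{lemma}

\begin{proof}
Write $W:=W(\eta)$, and let $\|\cdot\|_p$ be the norm of $L^p(\PP_X)$. By~\eqref{interval} and Lemma~\ref{variance} we have $\|W\|_2\ll1$, whence $\E Z^2\ll1$. For $M>0$, H\"older's inequality gives
$$b\,v(\Phi)+o(1)\leq\|\min(|W|,M)\|_2\,\|\Gamma\|_2+\|W\one_{|W|>M}\|_{4/3}\,\|\Gamma\|_4.$$
The last term is $O(M^{-1/2})$. Letting $X$ and then $M$ tend to infinity, we obtain $\E Z^2\geq b\,v(\Phi)$.

Similarly $b\,v(\Phi)+o(1)\leq\|W\|_{4/3}\|\Gamma\|_4$. The variables $|W|^{4/3}$ are uniformly integrable, so $\E|Z|^{4/3}\gg v(\Phi)^{4/3}$. The last claim follows from $\E|Z|^{4/3}\leq(\E|Z|)^{2/3}(\E Z^2)^{1/3}$.
\end{proof}

We now assemble these ingredients.

\begin{proof}[Proof of Theorem~\ref{main}]
For fixed $0\leq s<s'\leq r$, Lemma~\ref{variance} with $Y=\e^{rL_2}$ gives
\begin{equation}\label{increments}
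\E_X\big(S(s')-S(s)\big)^2\ll s'-s+1/L_1.
\end{equation}
By tightness and a diagonal argument, we may pass to a subsequence along which $(S_j)_{j\geq1}$ converges in finite-dimensional distributions to a sequence $(\xi_j)_{j\geq1}$ of square-integrable variables. We check the three hypotheses of Lemma~\ref{prob}.

The substitution $h\mapsto Kh$ translates $t$ by $L/\log X=o(1)$, so it changes $\PP_X$ by $o(1)$ in total variation. Since
$$S_j(x,Kh,K)=(1+o(1))\,S_{j+1}(x,h,K),$$
the sequence $(\xi_j)$ is stationary.

For fixed $n\geq1$, the substitution $K\mapsto K^n$ changes $\PP_X$ by $O(\log n/\log(L_2/L_1))=o(1)$ in total variation. Moreover,
\begin{equation}\label{scaling}
S(s;x,h,K^n)=n^{-\frac12}S(ns;x,h,K).
\end{equation}
Hence $(\xi_j)$ has the same law as its sequence of normalized block sums.

Finally, let $f:\mathbb R^{r-1}\to[-1,1]$ be $1$-Lipschitz. For each fixed $K$, we apply Lemma~\ref{martingale} to $\eta=\eta_{1,K}$ and to the function $z\mapsto f(L^{-1/2}z)$, for which $\lambda=L^{-1/2}$. Lemma~\ref{variance} shows that $\lambda\|W(\eta)\|\ll1$. Dividing by $L^{1/2}$ and averaging over $K$, we obtain
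$$\E_X\big(S_1f(S_2,\dots,S_r)\big)\ll_rL_1^{-\frac12}=o(1).$$
By~\eqref{increments} the integrand is uniformly integrable, so $\E(\xi_1f(\xi_2,\dots,\xi_r))=0$. As $r$ and $f$ are arbitrary, $\E(\xi_1\mid\xi_2,\xi_3,\dots)=0$.

Lemma~\ref{prob} now shows that $S$ converges to $\sigma\mathcal B$ at integer times. By~\eqref{scaling}, the sequence $(S(j/n))_{j\geq0}$ has the same limit in law as $(n^{-1/2}S(j))_{j\geq0}$, which gives the convergence at rational times. It extends to all real times by~\eqref{increments}.

It remains to prove~\eqref{sigma}. We apply Lemma~\ref{nondeg} to $S_1=W(L^{-1/2}\eta_{1,K})$, whose limit is $Z=\sigma\mathcal B(1)$. It gives $v(\Phi)\leq\E\sigma^2\ll1$ and $\E\sigma\geq\E|Z|\gg v(\Phi)^2$. When $v(\Phi)>0$, the Paley--Zygmund inequality
$$\PP\big(\sigma>\tfrac12\E\sigma\big)\geq\frac{(\E\sigma)^2}{4\,\E\sigma^2}$$
completes the proof.
\end{proof}

\section{Proof of Corollaries~\ref{cor1} and~\ref{cor2}}

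In both proofs we start from an arbitrary sequence $X\to\infty$ and pass to a subsequence. This is enough, because the limits and the lower bounds which we obtain do not depend on the sequence.

\begin{proof}[Proof of Corollary~\ref{cor1}]
By Theorem~\ref{main}, we may assume that $\mathbf S$ converges in law to $\sigma\mathbf N$, where $\mathbf N$ is a standard Gaussian vector in $\mathbb R^r$ independent of $\sigma$. We have
$$\PP(\sigma|\mathbf N|=\eps)=0,\qquad\PP(\sigma|\mathbf N|>\eps)\geq c\,\PP(|\mathbf N|>\eps/c)>0.$$
The direction $\mathbf N/|\mathbf N|$ is uniform on the unit sphere and independent of $\sigma|\mathbf N|$. This proves the first two assertions. If $\mathbf V$ is uniform on the unit sphere of $\mathbb R^r$, then $r^{1/2}V_1$ tends in law to a standard normal variable as $r\to\infty$, which gives~\eqref{normal}. Finally, by Fatou's lemma, Jensen's inequality and~\eqref{sigma},
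$$\liminf\E_XS_1^{2m}\geq\mu_{2m}\,\E\sigma^{2m}\geq\mu_{2m}\,v(\Phi)^m.$$
This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
Let $W:=W(\one_{(0,1]})=\Delta(x,h)/(h\log(x/h))^{1/2}$. By~\eqref{interval}, we may assume that $W$ converges in law to some $Z$, and then $\E_XW\to\E Z$. For each fixed integer $H\geq1$, translation invariance and~\eqref{interval} give
$$\E_XW=\frac1H\,\E_XW(\one_{(0,H]})+o(1)=O(H^{-\frac12})+o(1).$$
Hence $\E Z=0$. By Lemma~\ref{nondeg}, the positive and negative parts of $Z$ both have mean $\frac12\E|Z|\gg1$ and second moment $O(1)$. The Paley--Zygmund inequality gives $\PP(\pm Z>c)\geq2c$, with $c>0$ depending only on $\Phi$. Since $\liminf\PP_X(\pm W>c)\geq\PP(\pm Z>c)$, the result follows.
\end{proof}

\end{document}
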